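# Nonreversible Enthalpy, Self-Stress, and Floppy Modes in Strong Glasses

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The frequency-corrected nonreversible enthalpy of modulated calorimetry is calculated from constraint theory. In a model of two-state constraints with elastic barriers, scanned slowly, it has a floor of −πΔc q/ω, where Δc is the heat capacity step, q the scan rate and ω the modulation frequency. Its excess over this floor lies between two positive multiples of the number of self-stresses plus floppy modes, and so vanishes only for isostatic networks. A sum rule gives the same quantity for the nonlinear fictive temperature equations, with broad relaxation spectra, and relates it to fragility in closed form.

## 1. Introduction

A liquid that has been cooled into a glass does not retrace its path when it is reheated. Modulated differential scanning calorimetry (MDSC) condenses this irreversibility into one number, the nonreversible enthalpy $\Delta H_{nr}$. In many network glass alloys this number nearly vanishes over a narrow range of compositions, the reversibility window [1,2]. A careful diffraction study found no corresponding anomaly [3], and the meaning of the calorimetric signal is disputed [4].

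Phillips [5] argued that $\Delta H_{nr}$ is the best test of a strong glass. It follows the activation energy $E_a$ of the viscosity, but changes twentyfold where $E_a$ only doubles. He suggested that broken constraints heal reversibly in an unstressed network because they hardly interact there. His argument was qualitative.

Later theories have mostly calculated other quantities. Self-organized networks can be rigid yet unstressed [6,7], but those models contain no calorimetry. An oscillator model [8] and molecular dynamics [9] give a minimum of the *unmodulated* hysteresis at isostatic compositions. Closest to the present work, Yan, Düring and Wyart [10] coupled two-state springs through the states of self-stress, added weak Van der Waals springs, and found minima of the fragility and the heat capacity step at the rigidity threshold. The modulated experiment has been studied separately, with first-order kinetics [11], numerical solutions of phenomenological equations [12,13], and a three-state model [14].

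What, then, does $\Delta H_{nr}$ measure? We know of no earlier derivation of it from a network, and of no closed formula relating it to fragility. Sections 3–5 supply the first, and make Phillips's suggestion quantitative on both sides of the window. Sections 6 and 7 supply the second.

## 2. Review of Modulated Calorimetry and the Frequency Correction

The sample is cooled at rate q from $T_1$ to $T_0$ and reheated at once at the same rate. A modulation $A\cos(\omega t+\phi)$ is added to the ramp T(t). Let $\bar H$ be the enthalpy averaged over φ, and let v be the φ-average of $(2/A)He^{-i(\omega t+\phi)}$. As A → 0, v becomes the linear response.

The first harmonic of the heat flow, divided by that of the heating rate, is $C^*=v+\dot v/i\omega$. We take the reversing heat capacity to be its in-phase part, Re C*. The standard frequency correction subtracts the nonreversing area of the cooling scan from that of the heating scan [15]. Thus

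$$\Delta H_{nr}=\oint(d\bar H-\mathrm{Re}\,C^*dT)=\oint d\bar H-\oint\mathrm{Re}\,v\,dT-\frac q\omega\,\mathrm{Im}\,(v_{\rm start}+v_{\rm end}-2v_{\rm turn}).\tag{1}$$

If the sample returns to the equilibrium liquid, the first integral vanishes. What remains is the difference between the reversing signals on cooling and heating.

## 3. Microscopic Theory: Elastic Barriers

Consider N atoms and M constraints, counting both covalent constraints and Van der Waals contacts. Let R convert atomic displacements into strains of the constraints, each row being weighted by the square root of its stiffness. Let G be the orthogonal projector onto the complement of the range of R, as in [10].

Suppose a misfit at constraint i costs energy $E_m$ with the atoms held fixed. After they relax it costs $E_mG_{ii}$, of which $E_mG_{ij}^2$ is stored in constraint j. As in the shoving model [16], we regard this work as part of the barrier for rearranging i. If j is softened by a fraction η, the barrier falls, to first order, by $E^*G_{ij}^2$, where $E^*=\eta E_m$.

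This motivates the following model. Each constraint is intact ($n_i=0$) or excited and softened ($n_i=1$), in the spirit of [17]. The enthalpy is $H=c_gT+\sum\epsilon_in_i$, and the equilibrium probability of excitation is $p_i(T)$. The variable $n_i$ is redrawn from its equilibrium distribution at rate $k_i(T)a_i$, where

$$a_i=\exp\sum_{j}g_{ij}(n_j-p_j),\qquad g_{ij}=\frac{E^*G_{ij}^2}{k_BT}\ \ (j\ne i),\qquad g_{ii}=0.\tag{2}$$

The rates $k_i$ contain the rest of the barrier. They may differ from site to site and need not be Arrhenius. Since $a_i$ does not involve $n_i$, detailed balance holds, as in facilitated spin models [18]. The equilibrium heat capacity step is $\Delta c=\sum c_i$, with $c_i=\epsilon_ip_i'$, and is independent of G. (Primes denote temperature derivatives.)

Because $G^2=G$, the total coupling is proportional to

$$\Lambda=\sum_{i\ne j}G_{ij}^2=\sum_iG_{ii}(1-G_{ii}).$$

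Now impose the hierarchy of forces. Write $R=(R_c,\sqrt\varepsilon R_v)$ for the covalent and contact rows, and assume that the contacts resist every floppy mode. Split the displacements into $\ker R_c$ and its complement. As ε → 0, the range of R then tends to $\mathrm{range}\,R_c\oplus R_v(\ker R_c)$, so that

$$G=P\oplus(1-Q).$$

Here P projects onto the $N_s$ covalent self-stresses, and Q onto the contact strains produced by the $N_f$ floppy modes. We work in this limit.

Suppose that no self-stress or floppy mode places more than a fraction ξ < 1 of its energy on one constraint. Equivalently, $P_{ii}\le\xi$ and $Q_{jj}\le\xi$. Since tr P = $N_s$ and tr Q = $N_f$,

$$(1-\xi)(N_s+N_f)\le\Lambda\le N_s+N_f.\tag{3}$$

In an isostatic network a covalent misfit relaxes completely, while a contact misfit moves no atoms. Neither is felt elsewhere. Self-stresses couple the covalent constraints, and floppy modes couple the contacts.

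## 4. Counting Self-Stresses and Floppy Modes with a Calorimeter

Start the scan in equilibrium. Assume that near $[T_0,T_1]$ the quantities $\epsilon_i$, $k_i$ and $p_i'$ lie between fixed positive constants, and that $k_i$ and $p_i$ have four bounded derivatives. Put

$$h_i=\sum_jg_{ij}(T_0),\qquad\gamma=\max_{ij}g_{ij}(T_0),$$

and assume that $h_i\le h$, where h need not be small. Constants C depend only on these bounds, the temperature interval and ω. Constants $C_q$ may also depend on q. Neither depends otherwise on the network or its size.

Let $\chi_i=k_i/(k_i+i\omega)$ and $\tan\alpha_i=k_i/\omega$, so that $1-\chi_i=e^{i\alpha_i}\cos\alpha_i$. Let $\Delta H_0$ be the value of (1) for independent constraints, with the same $k_i$ but g = 0.

**First result.** *For sufficiently small q and A,*

$$\Delta H_{nr}-\Delta H_0=\frac{2q}{\omega}\sum_{i\ne j}\epsilon_i\int_{T_0}^{T_1}g_{ij}\,p_i'p_j'\,\Phi_{ij}\,dT+\mathcal E,\tag{4}$$

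$$\Phi_{ij}=\cos\alpha_i\cos\alpha_j\sin(\alpha_i+\alpha_j)+\frac{k_i}{k_j}\cos^2\alpha_i\sin2\alpha_i,$$

*where* $|\mathcal E|\le[Cq^2+C_q(A+\sqrt\gamma)]\sum h_i$.

Every $\Phi_{ij}$ lies between positive constants, and $\sum h_i=E^*\Lambda/k_BT_0$. Choose q small, and then A and γ small. Equations (3) and (4) give

$$\frac{1-\xi}{C}\,(N_s+N_f)\le\frac{k_BT_0}{qE^*}\,(\Delta H_{nr}-\Delta H_0)\le C\,(N_s+N_f).\tag{5}$$

Maxwell counting determines only $N_s-N_f$. The calorimeter responds to the sum, so it distinguishes an isostatic network from a mixture of stressed and floppy regions with the same mean coordination.

The condition on γ holds for every network if $E^*$ is small. It also allows strong total coupling when the modes are thinly spread. Indeed $G_{ij}^2\le\xi^2$ for i ≠ j, so one can take $h=\xi E^*/k_BT_0$, and then γ ≤ hξ.

The proof of (4) has three steps.

*Removing correlations.* Let $m_i$ solve

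$$\dot m_i=-k_i\bar a_im_i-p_i'\dot T,\qquad\bar a_i=\exp\sum_jg_{ij}m_j,\tag{6}$$

starting from zero, with the modulation included in T. Independent variables $\bar n_i$, redrawn at rates $k_i\bar a_i$, have means $p_i+m_i$. Couple them to the $n_i$ by redrawing together whenever possible, as is usual in proofs of propagation of chaos [19].

Let $\delta=\max_i\mathrm{Prob}(n_i\ne\bar n_i)$. Disagreements at i are created at a rate of at most $k_i|a_i-\bar a_i|$, and

$$\mathbb E|a_i-\bar a_i|\le C\Big[h_i\delta+\Big(\sum_jg_{ij}^2\Big)^{1/2}\Big]\le C(\delta+\sqrt\gamma).$$

Gronwall's inequality gives $\delta\le C_q\sqrt\gamma$ throughout the scan.

The true mean $\mu_i=\mathbb En_i-p_i$ satisfies

$$\dot\mu_i=-k_i\mu_i-k_i\,\mathbb E[(a_i-1)(n_i-p_i)]-p_i'\dot T.$$

The bracket changes by at most $Cg_{ij}$ when $n_j$ flips, and by at most $Ch_i$ when $n_i$ flips. Replacing n by $\bar n$ therefore changes its mean by at most $Ch_i\delta$. By independence the new mean is $(\bar a_i-1)m_i+O(\gamma h_i)$. Comparison with (6) gives $|\mu_i-m_i|\le C_qh_i\sqrt\gamma$.

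It remains to check the effect of the factor 1/A in v. For this we use the fact that $\mu_i-m_i$ has second A-derivative bounded by $C_qh_i$, shown in the next step. A function bounded by $C_qh_i\sqrt\gamma$, with that second derivative, has first derivative at most $C_qh_i\gamma^{1/4}$. This already suffices for (5). The sharper power $\sqrt\gamma$ in (4) follows from the coupling given at the end of the next step.

*Removing the finite amplitude.* Construct the process from Poisson marks. Since $\sum_jg_{ij}\le Ch$, the rate has a decomposition

$$k_ia_i=k_ie^{-\sum_jg_{ij}p_j}\sum_S\prod_{j\in S}(e^{g_{ij}}-1)n_j.$$

Each set S thus supplies marks that redraw $n_i$ provided every member of S is excited. The total rate of marks with nonempty S, weighted by any fixed power of |S|, is at most $Ch_i$. The same holds for the absolute values of the first two A-derivatives of these rates.

Trace backwards the marks on which $n_i(t)$ depends. They are dominated by a branching process with all moments bounded by $C_q$. The difference between $\mathbb En_i$ and its value when marks with nonempty S are ignored comes only from histories with such a mark at i. Differentiating the probability of a history inserts a factor polynomial in its size. The first two A-derivatives of this difference are therefore at most $C_qh_i$. The rate of the empty-set marks differs from $k_i$ by $O(h_i)$, together with its derivatives, so the same bound holds for $\mu_i-m_i^0$, where $m_i^0$ solves (6) with g = 0.

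Equation (6) is obtained from the same construction by using a fresh independent copy of a site whenever the history calls on it. Hence the bound also holds for $m_i-m_i^0$. The two constructions agree unless the history calls on some site twice. That requires a nonempty mark at i, which costs a factor $C_qh_i$, and then a repeated site, which costs $C_q\gamma$. This remains true with polynomial factors inserted, so $|\partial_A(\mu_i-m_i)|\le C_qh_i\gamma$.

We may therefore calculate $\Delta H_{nr}-\Delta H_0$ from the linear response of (6), with error at most $C_q(A+\sqrt\gamma)\sum h_i$.

*Expanding in the scan rate.* Now $\dot T=\pm q$, and $|m_i|\le Cq$ because $\bar a_i$ is bounded below. The response amplitude $d_i$ of $m_i$ obeys

$$\dot d_i+(i\omega+k_i\bar a_i)d_i=-i\omega p_i'-p_i''\dot T-\bar a_im_i\Big[k_i'+k_i\sum_j(g_{ij}'m_j+g_{ij}d_j)\Big],$$

and $v=c_g+\sum\epsilon_i(p_i'+d_i)$. The coupling between different $d_i$ is O(q), so they are uniformly bounded. Apart from exponentially decaying transients at the start of each leg,

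$$m_i=-\dot Tp_i'/k_i+O(q^2),\qquad d_i=-p_i'(1-\chi_i)+O(q).$$

Let Δ denote the difference from the case g = 0. Equation (6) gives $\Delta m_i=O(h_iq^2)$, and subtraction gives

$$\Delta\dot d_i+(i\omega+k_i)\Delta d_i=-k_i\sum_jg_{ij}(m_id_j+m_jd_i)+O(h_iq^2).$$

Using $\chi_i/k_i=(1-\chi_i)/i\omega$, we obtain

$$\Delta d_i=-\frac{\dot T}{i\omega}\sum_jg_{ij}p_i'p_j'\,(1-\chi_i)\Big[(1-\chi_j)+\frac{k_i}{k_j}(1-\chi_i)\Big]+O(h_iq^2),$$

up to transients whose time integral is $O(h_iq)$. The real part is $-(\dot T/\omega)\sum_jg_{ij}p_i'p_j'\Phi_{ij}$. Inserted in the middle term of (1), it gives the sum in (4). The transients and the other two terms contribute $O(q^2\sum h_i)$. This proves (4).

## 5. The Floor and the Edges: Pyramids and Quasi-Tetrahedra

To find $\Delta H_0$ as A → 0, consider one independent constraint and drop its index. Its contribution to v obeys $\dot v+(i\omega+k)v=kc-\epsilon k'm$. After transients,

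$$v=c\chi+\dot T\,\frac{ck'/k-(c\chi)'}{k+i\omega}+O(q^2).$$

We have $(c\chi)'(1-\chi)=[c\chi(1-\chi)]'+c(\chi^2)'/2$ and $\mathrm{Im}\,\chi^2=-\sin^2\alpha\sin2\alpha$. Substitution in (1) gives, to first order in q,

$$\Delta H_0=-\frac{2q}\omega\sum_i\int c_i\cos^2\alpha_i\,(1+4\sin^2\alpha_i)\,d\alpha_i.$$

The omitted end terms have relative size $\omega/k_i(T_1)+k_i(T_0)/\omega$, and disappear when the scan covers the whole transition. The weight in the integrand is nonnegative, and its integral from 0 to π/2 is π/2. For rates that increase with temperature, therefore,

$$\Delta H_0=-\pi\,\overline{\Delta c}\;q/\omega,\tag{7}$$

where each $c_i$ is averaged over the temperatures at which $k_i\approx\omega$. Barrier heights enter only through that average. The floor is minus the heat capacity step times the temperature change in half a period.

Equation (5) turns constraint counts into a calorimetric window. Take $\mathrm{As}_x\mathrm{Se}_{1-x}$, built from twofold Se, pyramidal As, and the quasi-tetrahedral Se=As units proposed and counted in [1]. Let there be yN terminal Se atoms, with 0 ≤ y ≤ x. Atoms of coordination 1, 2, 3 and 4 carry 1/2, 2, 9/2 and 7 constraints. Hence $N_s-N_f=(5x/2-1+y)N+6$, and every such network has

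$$N_s+N_f\ge N\max(1-7x/2,\;5x/2-1)-6.\tag{8}$$

Between x = 2/7 and 2/5 there are networks with $N_s=N_f=0$. To construct them we use two published theorems.

- A generic bond-bending network of minimum coordination two is rigid if and only if its graph, with every bond repeated five times, contains six edge-disjoint spanning trees [20].
- A multigraph contains six such trees if and only if every partition of its vertices into r parts is crossed by at least 6(r − 1) edges [21].

Place n As atoms on the vertices of a 3-edge-connected cubic graph. Put two Se atoms on six of its links, and one on each of the others. Represent a link carrying j Se atoms by 5 − j parallel edges. There are 6(n − 1) edges in all, and a partition into r ≥ 2 parts is crossed by at least 4(3r/2) − 6 of them. The edges therefore split into six spanning trees.

Now restore the Se atoms. On each link, the 5 − j trees that used it take all its j + 1 bonds. Each of the other j + 1 trees omits a different bond. Every bond is used five times, so $N_f=0$, and the count gives $N_s=0$.

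Capping an As atom with a terminal Se adds three coordinates and three independent constraints. As the number of caps runs from 0 to n, we obtain isostatic networks throughout 2/7 ≤ x ≤ 2/5, to within O(1/N).

Thus, under the hypotheses of (5), the least possible excess over the floor is zero for 0.286 ≤ x ≤ 0.400, and it rises at least linearly on either side. The measured window is 0.29–0.37 [1].

## 6. Fictive Temperatures and a Sum Rule

In the slow scans of Section 4 the constraints cease to follow the modulation, but still follow the ramp. To include vitrification we turn to the standard nonlinear equations [22]:

$$\dot y_\lambda=\lambda k(T-y_\lambda),\qquad T_f=\langle y_\lambda\rangle,\qquad k\propto e^{\theta[(1-b)T+bT_f]},\qquad H=c_gT+\Delta c\,T_f.\tag{9}$$

Brackets average over a spectrum of λ > 0, and $\theta=E_a/k_BT_g^2$. The nonlinearity is $b=1-E_g/E_a\in[0,1]$, where $E_g$ is the activation energy at fixed structure. Of the spectrum we assume only that all moments $\langle\lambda^{-n}\rangle$, n > 0, are finite. This includes finite sums of exponentials and every stretched exponential.

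Measure temperature in units of 1/θ and time in units of 1/qθ, and choose the origin so that $k=e^{(1-b)T+bT_f}$. The frequency becomes Ω = ω/qθ. The scan is $T=T_0+|t|$, with $s=\dot T=\pm1$, and begins in equilibrium in the remote past. The turning point $T_0$ may lie anywhere in the glass. Write

$$\sigma_\lambda=\frac{\lambda k}{\lambda k+i\Omega},\qquad\chi(k)=\langle\sigma_\lambda\rangle,$$

and let $k_-(T)$ and $k_+(T)$ be the unmodulated rates on cooling and heating.

**Second result.** *In linear response, as* Ω → ∞,

$$\frac{\theta\,\Delta H_{nr}}{\Delta c}=\int_{T_0}^\infty\mathrm{Re}\,[\chi(k_-)-\chi(k_+)]\,dT-\frac{\pi(1-b)}\Omega+o(1/\Omega).\tag{10}$$

*The integral vanishes for b = 0 and is positive for b > 0.*

We first bound the unmodulated scan, then the response, and finally integrate around the cycle.

*The unmodulated scan.* Put $Z(t,t')=\int_{t'}^tk\,dt''$. Equilibrium in the remote past means that

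$$D_\lambda\equiv T-y_\lambda=\int_{-\infty}^ts(t')e^{-\lambda Z}dt'.$$

Each $y_\lambda$ is an average of past temperatures, so $k\ge e^{T_0}$ and $|D_\lambda|\le e^{-T_0}/\lambda$. Hence $k=e^{T-b\langle D\rangle}$ lies between constant multiples of $e^{|t|}$.

Write X ≲ Y if $|X|\le C[(1+|t|)(1+1/\lambda)]^nY$ for some C and n independent of t, λ and Ω. The factors 1 + 1/λ are harmless on averaging. We have $Z\ge(t-t')/C$ and $Z\ge k(t)\min(t-t',1)/C$. Splitting the integral at t − t′ = 1 gives, for each n,

$$\int_{-\infty}^t(1+|t'|)^ne^{-\lambda Z}dt'\lesssim1/\lambda k.\tag{11}$$

Therefore $\rho_\lambda\equiv\dot y_\lambda=\lambda kD_\lambda\lesssim1$, and $\ell\equiv\dot k/k=(1-b)s+b\langle\rho\rangle\lesssim1$. Differentiating gives $\dot\rho=\ell\rho-\lambda k(\rho-s)$, whence

$$\rho-s=\int_{-\infty}^t\ell\rho\,e^{-\lambda Z}dt'-2e^{-\lambda Z(t,0)}\mathbf 1_{t>0}.$$

By (11), ρ − s and ρ − ℓ are ≲ 1/k. Also $\dot\rho\lesssim1+\lambda ke^{-\lambda Z(t,0)}\mathbf 1_{t>0}$, and the last term has integral one. The total variations of ρ and ℓ over a unit time interval are thus ≲ 1.

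*The response.* The response $u_\lambda e^{i\Omega t}$ of $y_\lambda$ satisfies

$$\dot u+(i\Omega+\lambda k)u=\lambda k+\rho\,(1-b+b\langle u\rangle).$$

Put u = σ + w. Since $\dot\sigma=\ell\sigma(1-\sigma)$,

$$\dot w+(i\Omega+\lambda k)w=f+b\rho\langle w\rangle,\qquad f=-\ell\sigma(1-\sigma)+\rho\,(1-b+b\chi).\tag{12}$$

The function $f/(i\Omega+\lambda k)=f(1-\sigma)/i\Omega$ is ≲ 1/Ω, and so is its variation per unit time. One integration by parts shows that the part of w driven by f is ≲ 1/Ω. Consequently

$$|\langle w\rangle(t)|\le\frac{C(1+|t|)^n}\Omega+\int_{-\infty}^t\big\langle|\rho(t')|e^{-\lambda Z}\big\rangle\,|\langle w\rangle(t')|\,dt'.$$

By (11), the kernel maps $(1+|t|)^n$ to less than half of itself outside a fixed time interval. Use contraction before that interval, Gronwall's inequality on it, and contraction after it. The unique polynomially bounded solution then has w ≲ 1/Ω. Equations (11) and (12) also give w ≲ 1/k.

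It follows that ⟨u⟩ → 1 at both ends of the scan, while ⟨u⟩ at the turning point tends to zero as Ω → ∞. The first term of (1) vanishes, and its last term is o(1/Ω). The contribution of σ to the middle term is the integral in (10).

*The cycle integral of w.* Rewrite (12) as

$$i\Omega w=(1-\sigma)(f+b\rho\langle w\rangle-\dot w).$$

Multiply by s, average, and integrate the $\dot w$ term by parts. Since $|1-\sigma|\le\min(1,\Omega/\lambda k)$, the terms containing w on the right contribute $O(\Omega^{-1}\ln^n\Omega)$. Thus

$$\Omega\,\mathrm{Re}\oint\langle w\rangle\,dT=\int s\,\mathrm{Im}\langle(1-\sigma)f\rangle\,dt+o(1).$$

Replacing ρ by ℓ in f changes the integrand, before averaging, by ≲ (|σ| + |χ|)/k. The integral of this change tends to zero by dominated convergence. Now ℓ dt = dk/k, and the two legs contribute equally. Since k(0)/Ω → 0, the right side tends to

$$2\int_0^\infty\mathrm{Im}\,\big[-\langle\sigma(1-\sigma)^2\rangle+(2b-1)\chi-b\chi^2\big]\frac{dk}k.$$

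The first term gives nothing, because $\int\sigma(1-\sigma)^2dk/k=\int_0^1(1-\sigma)\,d\sigma$ is real. The others follow from two elementary integrals, valid for all λ and μ:

$$\int_0^\infty\mathrm{Im}\,\sigma_\lambda\,\frac{dk}k=\int_0^\infty\mathrm{Im}(\sigma_\lambda\sigma_\mu)\,\frac{dk}k=-\frac\pi2.$$

The limit is π(1 − b), whatever the spectrum. This proves (10).

Finally, on cooling $y_\lambda$ exceeds both T and $y_\lambda(0)$. On heating it never exceeds the larger of these. Hence $T_f$ is higher on cooling, and $k_->k_+$ exactly when b > 0. Since Re χ increases with k, the statement about the sign follows.

## 7. Fragility, Spectral Width, and Stretched Exponentials

For b = 0, equation (10) reproduces the floor (7) for every spectrum. For b > 0, the bound ρ − s ≲ 1/k gives $k\langle D\rangle\to s\langle1/\lambda\rangle$ at high temperature. Therefore $k_--k_+$ is bounded and tends to $2b\langle1/\lambda\rangle$.

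Suppose first that ⟨λ⟩ is finite. With z = λk/Ω,

$$\frac{\partial\,\mathrm{Re}\,\sigma}{\partial k}=\frac\lambda\Omega\,\frac{2z}{(1+z^2)^2},$$

whose integral over ln k is πλ/2Ω. The mean value theorem and dominated convergence now give, to leading order and in ordinary units,

$$\Delta H_{nr}=\pi\Delta c\,\frac q\omega\,\big[b(W+1)-1\big],\qquad W=\langle\lambda\rangle\langle1/\lambda\rangle\ge1.\tag{13}$$

This can be checked against (4). For identical constraints with constant p′ and g, and $k\propto e^{\theta T}$, equation (6) reduces to (9) with W = 1 and $b\theta=p'\sum_jg_{ij}$. Then $\int\Phi\,dT=\pi/\theta$, and both calculations give an excess of $2\pi b\,\Delta c\,q/\omega$.

In terms of activation energies, (13) reads

$$\Delta H_{nr}=\pi W\Delta c\,\frac q\omega\Big(1-\frac{E_0}{E_a}\Big),\qquad E_0=(1+1/W)E_g.\tag{14}$$

MDSC is thus a null method, which measures the departure of $E_a$ from $E_0$. This shows how the contrast stressed in [5] can arise. If $E_a$ doubles from $(39/38)E_0$, with the other parameters fixed, $\Delta H_{nr}$ grows exactly twentyfold. (The example is an illustration, not a fit.)

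For a stretched exponential, $\langle e^{-\lambda z}\rangle=\exp(-z^\beta)$ with 0 < β < 1, the width W is infinite and the law changes. At high frequency

$$\mathrm{Re}\,\chi\sim\Gamma(1+\beta)\cos(\pi\beta/2)\,(k/\Omega)^\beta.$$

Since $k\,\partial_k\mathrm{Re}\,\chi\le2\,\mathrm{Re}\,\chi$, the integrand of (10) is at most $C\Omega^{-\beta}e^{-(1-\beta)T}$. For b > 0, dominated convergence gives

$$\Delta H_{nr}\sim\frac{\Delta c}\theta\,\Gamma(1+\beta)\cos\frac{\pi\beta}2\;B\,\Big(\frac{q\theta}\omega\Big)^\beta,\qquad B=\int_{T_0}^\infty(k_-^\beta-k_+^\beta)\,dT>0.\tag{15}$$

The amplitude can be evaluated for a nearly ideal strong glass. As b → 0, B/b tends to $\beta\int e^{\beta T}\langle y_--y_+\rangle\,dT$, where $y_\mp$ solve the linear equations on cooling and heating. As $T_0\to-\infty$, their difference increases to

$$e^\kappa E_1(\kappa)+e^{-\kappa}\mathrm{Ei}(\kappa),\qquad\kappa=\lambda e^T,$$

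where $E_1$ and Ei are the exponential integrals. The Mellin transform of this function at β is πΓ(β) tan(πβ/2). Also $\Gamma(\beta)\langle\lambda^{-\beta}\rangle=1/\beta$. Hence

$$B/b\to\pi\tan(\pi\beta/2).$$

For the trap-model exponent β = 3/5 [23], the leading term is then $2.27\,b\,(\Delta c/\theta)(q\theta/\omega)^{3/5}$.

## 8. Conclusions: the Meaning of the Nonreversible Enthalpy

In both models, the excess of $\Delta H_{nr}$ over its floor measures how strongly the rate of one rearrangement depends on the state of the others. In a network with elastic barriers this dependence is carried by self-stresses and floppy modes, and the excess is comparable to their total number. Meanwhile the equilibrium heat capacity step is unaffected, in keeping with the smooth variation of the reversible enthalpy across the window [5].

The frequency correction does not produce a material constant. For an unaged sample $\Delta H_{nr}$ tends to zero with q/ω at every composition, and the manner in which it does so is a test of the theory. With stretched relaxation and b > 0 it should be positive and proportional to the β power of the modulation period. For an ideal strong glass it should be negative and linear in the period. At 3 K/min with a period of 100 s, the floor is −2.5 K times Δc.

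*Postscript.* These are asymptotic results for the stated models, and no data have been fitted. Laboratory values of Ω are only of order ten, so corrections may be appreciable. Instruments that report |C*| instead of its in-phase part require a further correction. Heat released during storage adds to the first term of (1) and may dominate in aged samples; we have not calculated it. Section 5 shows that isostatic networks are available throughout the window. It does not show that the melt selects them, and it does not explain the nearly vertical walls reported in [2].
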